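\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, latexsym}

\title[Abelian cohearts]{Abelian cohearts of co-$t$-structures and pure semisimplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prp}[thrm]{Proposition}
\newtheorem{corr}[thrm]{Corollary}
\newtheorem{question}[thrm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thrm]{Definition}
\newtheorem{egg}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{set}[thrm]{Setup}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ab}{\mathrm{Ab}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\Mod}{Mod}
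\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator*{\Lim}{Lim}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Pauksztello, \cite{Pauksztello}, found a co-$t$-structure whose coheart is the module category of a division ring, and asked when a coheart is abelian. We determine the abelian categories which occur as cohearts of smashing co-$t$-structures. On compactly generated triangulated categories they are exactly the pure semisimple locally noetherian Grothendieck categories. On well generated triangulated categories they are exactly the Grothendieck categories with an additive generator. No enhancement or boundedness is assumed.

The main step is a splitting theorem of Chase type which needs no finitely generated objects. It shows that a locally presentable abelian category with an additive generator has exact direct limits. We also determine all abelian categories with coproducts whose homotopy category is compactly or well generated.
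\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}\label{introduction}

Let $\T$ be a triangulated category with set indexed coproducts and suspension functor $\Sigma$. Co-$t$-structures on $\T$ were introduced by Pauksztello in \cite{Pauksztello} and, under the name of weight structures, by Bondarko in \cite{Bondarko}. The main theorem of \cite{Pauksztello} starts from a compact generator $S$ of $\T$ such that

$(1)$ $\Hom(S,\Sigma^{i}S)=0$ for $i<0$ and for $i=1$;

$(2)$ $\End(S)$ is a division ring.

\noindent It produces a co-$t$-structure whose coheart is equivalent to the category of right $\End(S)$-modules. This is a counterpart of a theorem of Hoshino, Kato and Miyachi on $t$-structures, \cite{Miyachi}. The heart of a $t$-structure is always abelian, but a coheart need not be, and \cite{Pauksztello} ends by asking when it is.

Some hypothesis is needed for this question to have a restrictive answer, since any abelian category is the coheart of a co-$t$-structure on its own homotopy category. We shall assume that $\T$ is well generated and that the co-$t$-structure is \textit{smashing}, meaning that both of its halves are closed under coproducts. This includes every co-$t$-structure generated by compact objects of such a category, and in particular those of \cite{Pauksztello} and of Keller and Nicol\'as, \cite{KellerNicolas}.

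Under these hypotheses we obtain a complete classification, Theorems \ref{thm_well} and \ref{thm_compact}. An abelian coheart is always a Grothendieck category with an additive generator. If $\T$ is compactly generated then, in addition, every object of the coheart is a coproduct of noetherian objects. All categories with these properties occur. If one also asks that short exact sequences in the coheart come from distinguished triangles, then in the compactly generated case only products of module categories of division rings remain. So the coheart found in \cite{Pauksztello} is, up to products, the only possible one of this kind. We make no claim about co-$t$-structures which are not smashing.

The difficulty is that the objects of a coheart are usually not compact, and morphisms between them can be invisible to all compact objects. The usual tools of purity therefore do not apply directly. We replace them by a splitting theorem, Proposition \ref{splitting}, which is valid in any additive category with coproducts. It says that if all powers of a small object $C$ are summands of coproducts of copies of one fixed object, then the canonical morphisms $C^{(X)}\rightarrow C^{X}$ split. It leads to Theorem \ref{thm_abelian}, which is a statement about abelian categories alone.

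Let us describe the closest earlier work. For the standard co-$t$-structure on the derived category of a ring, the coheart is the category of projective modules. The rings for which this is a Grothendieck category were studied by Tachikawa in \cite{Tachikawa}. For modules, the splitting theorem is a classical consequence of Chase's lemma; see \cite{Chase} and the survey \cite{Huisgen}. Breaz and Rafiliu, \cite{Breaz}, treat the corresponding problem in locally finitely presented categories and in compactly generated triangulated categories. These results concern products in an ambient category generated by finitely presented or compact objects. The products of a coheart are not in general products in $\T$. Positselski and \v{S}\v{t}ov\'{\i}\v{c}ek relate exactness of direct limits to pure-injectivity of an injective cogenerator in \cite{PS_exact}. In \cite{PS_top} they show that a split abelian category is Grothendieck and semisimple if it is topologically agreeable. Finally, \v{S}\v{t}ov\'{\i}\v{c}ek shows in \cite{Stovicek} that an additive category with well generated homotopy category has an additive generator, and he proves the converse for finitely accessible categories. We assume no injective objects, no topology and no finite accessibility.

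Section \ref{definitions} fixes terminology. Section \ref{examples} constructs the examples and states the main theorems. In section \ref{generator} we find an additive generator of the coheart, and in section \ref{products} we prove the splitting theorem. Section \ref{grothendieck} deduces exactness of direct limits, and section \ref{compact} treats the compactly generated case. Section \ref{consequences} contains applications to adjacent $t$-structures, tilting complexes and injective objects.

\section{Definitions, terminology and notation}\label{definitions}

We write $C^{(I)}$ for a coproduct and $C^{I}$ for a product of copies of $C$ indexed by a set $I$. In both cases $\iota_{i}$ denotes the inclusion of the $i^{\textnormal{th}}$ copy. Coproducts and products are always set indexed.

\subsection{Co-$t$-structures}

For subcategories $\mathcal{X}$ and $\mathcal{Y}$ of $\T$, let $\mathcal{X}*\mathcal{Y}$ consist of the objects $Z$ which sit in a distinguished triangle $X\rightarrow Z\rightarrow Y\rightarrow\Sigma X$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$. This operation is associative by the octahedral axiom. Our conventions are those of \cite{Pauksztello}.

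\begin{dfn}
A \textit{co-$t$-structure} on $\T$ is a pair $(\A,\B)$ of full subcategories, closed under direct summands, such that
$$\Sigma^{-1}\A\subseteq\A,\quad \Sigma\B\subseteq\B,\quad \Hom(\Sigma^{-1}\A,\B)=0,\quad \T=\Sigma^{-1}\A*\B.$$
Its \textit{coheart} is $\A\cap\B$. It is \textit{smashing} if $\B$ is closed under coproducts.
\end{dfn}

Each of $\Sigma^{-1}\A$ and $\B$ is the orthogonal of the other. Hence both halves are closed under extensions, and $\A$ is always closed under coproducts. If $\B$ is the right orthogonal of a set of compact objects, then the co-$t$-structure is smashing.

\subsection{Small objects and generators}

An object $C$ of an additive category with coproducts is \textit{$\kappa$-small} if each morphism from $C$ to a coproduct factors through a subcoproduct with fewer than $\kappa$ terms. It is \textit{small} if it is $\kappa$-small for some cardinal $\kappa$. Coproducts and direct summands of small objects are small. Every object of a locally presentable additive category is small; this applies to Grothendieck categories.

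We write $\Add(P)$ for the full subcategory of direct summands of coproducts of copies of $P$. An \textit{additive generator} of $\C$ is an object $P$ with $\C=\Add(P)$.

We use Krause's description of Neeman's well generated categories; see \cite{Krause} and \cite{Neeman}.

\begin{dfn}\label{wellgen}
The category $\T$ is \textit{well generated} if there are a regular cardinal $\kappa$ and a set $\mathcal{S}$ of $\kappa$-small objects, closed under $\Sigma^{\pm1}$, such that:

$(1)$ $\Hom(\mathcal{S},X)=0$ implies $X=0$;

$(2)$ each morphism $S\rightarrow\coprod X_{i}$ with $S\in\mathcal{S}$ factors through a coproduct of morphisms $S_{i}\rightarrow X_{i}$ with $S_{i}\in\mathcal{S}$.

\noindent It is \textit{compactly generated} if some set of compact objects satisfies $(1)$.
\end{dfn}

Compactly generated categories are well generated. If $\T$ is well generated, then it has no proper triangulated subcategory which contains $\mathcal{S}$ and is closed under coproducts, and all its objects are small. See \cite[Theorem 8.3.3 and Proposition 8.4.2]{Neeman}.

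\subsection{Grothendieck categories}

A \textit{Grothendieck category} is an abelian category with coproducts, a generator and exact direct limits. We refer to \cite[Chapter V]{Stenstrom} for the basic facts. An abelian category is \textit{split} if all its short exact sequences split.

\begin{dfn}
A locally noetherian Grothendieck category is \textit{pure semisimple} if each of its objects is a coproduct of noetherian objects.
\end{dfn}

See \cite{CrawleyBoevey} for other descriptions of pure semisimplicity. Such a category has an additive generator, because its noetherian objects form a set up to isomorphism.

A \textit{chain} is a direct system indexed by a limit ordinal. We shall use Iwamura's lemma: an infinite directed set is the union of a chain of directed subsets of smaller cardinality. It implies that direct limits are exact if colimits of chains are exact, and that a functor preserves direct limits if it preserves colimits of chains. See \cite[1.6 and 1.7]{Adamek}.

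\section{Some examples of abelian cohearts}\label{examples}

\subsection{The homotopy category}

Let $\C$ be an abelian category with coproducts and let $\K(\C)$ be its homotopy category of complexes. Let $\A$ consist of the direct summands in $\K(\C)$ of complexes concentrated in degrees $\geqslant0$. Define $\B$ in the same way using degrees $\leqslant 0$. Brutal truncation shows that $(\A,\B)$ is a co-$t$-structure, see \cite{Bondarko}, and it is smashing.

Its coheart is equivalent to $\C$. Indeed, a morphism from a complex $A$ in degrees $\geqslant0$ to a complex in degrees $\leqslant0$ factors through $A^{0}$. So each object of $\A\cap\B$ is a direct summand of an object of $\C$, and idempotents split in $\C$.

\begin{prp}\label{realise}
Let $\C$ be a Grothendieck category.

(i) If $\C$ has an additive generator, then $\K(\C)$ is well generated.

(ii) If $\C$ is locally noetherian and pure semisimple, then $\K(\C)$ is compactly generated.
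\end{prp}

\begin{proof}
Let $P$ be an additive generator, and let $X$ be a complex such that $\Hom_{\K(\C)}(\Sigma^{n}P,X)=0$ for all $n$. Then the complex $\Hom_{\C}(C,X)$ is acyclic for every $C\in\C$. Taking for $C$ the object of $n$-cycles $Z^{n}$ shows that $X^{n-1}\rightarrow Z^{n}$ is a split epimorphism. Hence $X$ is contractible.

In case (ii) we may take $P$ to be a coproduct of noetherian objects. These are compact in $\K(\C)$, which proves (ii).

For (i) we adapt an argument from \cite[\S3]{Stovicek}. Choose an uncountable regular cardinal $\kappa$ such that $P$ is $\kappa$-small. Let $\mathcal{S}$ be a set of representatives of the complexes whose terms are quotients of coproducts of fewer than $\kappa$ copies of $P$. These complexes are $\kappa$-small, and condition $(1)$ of Definition \ref{wellgen} has just been checked. Let $f:S\rightarrow\coprod X_{i}$ be a chain map with $S\in\mathcal{S}$ and with components $f_{i}$. In a Grothendieck category, coproducts are exact and embed into products. So $f$ factors through $\coprod\Img f_{i}$. Each $\Img f_{i}$ is isomorphic to a member of $\mathcal{S}$, which gives condition $(2)$.
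\end{proof}

\begin{egg}
The category of all modules over a finite dimensional algebra of finite representation type is pure semisimple. So is the category of complexes of vector spaces, which has infinitely many indecomposable objects. Both are therefore cohearts in compactly generated categories, and neither needs to be split.
\end{egg}

\begin{egg}\label{spectral}
In a split Grothendieck category, any generator is an additive generator. There are nonzero split Grothendieck categories with no simple objects, the continuous spectral categories of Gabriel and Oberst; see \cite{GabrielOberst} and \cite[V.6]{Stenstrom}. They are cohearts in well generated categories, but they are not locally noetherian.
\end{egg}

\subsection{The main theorems}

The rest of the paper shows that Proposition \ref{realise} accounts for all abelian cohearts.

\begin{thrm}\label{thm_well}
For an abelian category $\C$, the following are equivalent.

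(a) $\C$ is equivalent to the coheart of a smashing co-$t$-structure on a well generated triangulated category.

(b) $\C$ is a Grothendieck category with an additive generator.

(c) $\C$ has coproducts and $\K(\C)$ is well generated.
\end{thrm}

\begin{thrm}\label{thm_compact}
For an abelian category $\C$, the following are equivalent.

(a) $\C$ is equivalent to the coheart of a smashing co-$t$-structure on a compactly generated triangulated category.

(b) $\C$ is a pure semisimple locally noetherian Grothendieck category.

(c) $\C$ has coproducts and $\K(\C)$ is compactly generated.
\end{thrm}

In both theorems, the implications (b)$\Rightarrow$(c)$\Rightarrow$(a) have been proved above. Example \ref{spectral} shows that the two answers differ. The implications (a)$\Rightarrow$(b) will come from the following result.

\begin{dfn}
An additive category $\C$ with coproducts is \textit{finitely detected} if, for each nonzero object $C$, there is an additive functor $F:\C\rightarrow\Ab$ which preserves coproducts and has $F(C)\neq0$.
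\end{dfn}

These functors are not required to be exact, representable or jointly faithful.

\begin{thrm}\label{thm_abelian}
Let $\C$ be an abelian category with coproducts and a small additive generator. Then $\C$ is a Grothendieck category. If $\C$ is also finitely detected, then it is locally noetherian and pure semisimple.
\end{thrm}

\begin{rmk}
Smallness cannot be dropped. The opposite of the category of vector spaces over a field $k$ is abelian, has coproducts and has the additive generator $k$. Its direct limits are not exact.
\end{rmk}

\section{Existence of an additive generator}\label{generator}

The next proposition is essentially contained in Bondarko's work on smashing weight structures, \cite[\S2.3]{Bondarko_pure}. We give a direct proof which avoids weight complexes.

\begin{prp}\label{addgen}
Let $(\A,\B)$ be a smashing co-$t$-structure on a well generated triangulated category $\T$. Then its coheart is $\Add(P)$ for some object $P$ of $\T$.
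\end{prp}

\begin{proof}
Write $\C=\A\cap\B$. It is closed under coproducts and direct summands. Let $\mathcal{S}$ be as in Definition \ref{wellgen}. For $S\in\mathcal{S}$, choose distinguished triangles
$$A_{S}\rightarrow S\rightarrow\Sigma B_{S}\rightarrow\Sigma A_{S},\qquad \Sigma^{-1}A'_{S}\rightarrow A_{S}\rightarrow P_{S}\rightarrow A'_{S},$$
with $A_{S},A'_{S}\in\A$ and $B_{S},P_{S}\in\B$. Since $\A$ is closed under extensions, $P_{S}\in\C$. Put $P=\coprod_{S\in\mathcal{S}}P_{S}$ and
\begin{align*}
\mathcal{Z}&=\{Z\in\B\ |\ \Hom(P,Z)=0\},\\
\mathcal{U}&=\{U\in\T\ |\ \Hom(U,\mathcal{Z})=0\}.
\end{align*}
Then $\Sigma\B\subseteq\mathcal{Z}$, and the second triangle shows that $A_{S}\in\mathcal{U}$.

Both $\mathcal{U}$ and $\Sigma\B$ are closed under extensions and coproducts. Since $\Hom(\mathcal{U},\Sigma^{2}\B)=0$, we have $\Sigma\B*\mathcal{U}\subseteq\mathcal{U}*\Sigma\B$. Therefore $\mathcal{U}*\Sigma\B$ is closed under extensions and coproducts. The objects all of whose shifts lie in $\mathcal{U}*\Sigma\B$ thus form a triangulated subcategory which is closed under coproducts and contains $\mathcal{S}$. It follows that $\T=\mathcal{U}*\Sigma\B$.

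Now let $C\in\C$. As $\Hom(C,\Sigma\B)=0$, the object $C$ is a direct summand of an object of $\mathcal{U}$. So $\Hom(C,\mathcal{Z})=0$. Put $J=\Hom(P,C)$ and complete the evaluation morphism to a distinguished triangle
$$P^{(J)}\rightarrow C\rightarrow Z\rightarrow\Sigma P^{(J)}.$$
We have $Z\in\B$. Also $\Hom(P,Z)=0$, because $\Hom(P,P^{(J)})\rightarrow\Hom(P,C)$ is surjective and $\Hom(P,\Sigma P^{(J)})=0$. Hence $Z\in\mathcal{Z}$ and $C\rightarrow Z$ is zero. So $C$ is a direct summand of $P^{(J)}$.
\end{proof}

A coheart need not be closed under products in $\T$. When it is abelian, however, it has products of its own.

\begin{lem}\label{hasproducts}
An abelian category with coproducts and an additive generator $P$ has products.
\end{lem}

\begin{proof}
Given objects $C_{i}$, put $J=\prod_{i}\Hom(P,C_{i})$ and $W=P^{(J)}$, with the evaluation morphisms $w_{i}:W\rightarrow C_{i}$. Any family of morphisms $X\rightarrow C_{i}$ is induced by a morphism $X\rightarrow W$. This is clear for $X=P$, and it passes to coproducts and direct summands.

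Let $N$ be the set of morphisms $P\rightarrow W$ which are killed by all the $w_{i}$. Let $q:W\rightarrow\Pi$ be the cokernel of $P^{(N)}\rightarrow W$, and write $w_{i}=p_{i}q$. Since $P$ is an additive generator, $q$ kills every morphism into $W$ which is killed by all the $w_{i}$.

Suppose that $g:X\rightarrow\Pi$ has $p_{i}g=0$ for all $i$. Pulling back $q$ gives an epimorphism $e:X'\rightarrow X$ and a morphism $g':X'\rightarrow W$ with $qg'=ge$. All $w_{i}g'$ vanish, so $ge=0$ and $g=0$. Hence the $p_{i}$ make $\Pi$ a product.
\end{proof}

\section{Splitting coproducts off products}\label{products}

We need the following form of the $\Delta$-system lemma, \cite[Theorem II.1.6]{Kunen}. Let $\kappa\leqslant\nu$ be infinite cardinals, and let $\theta$ be the successor cardinal of $2^{\nu}$. Given sets $\Lambda_{i}$ of cardinality at most $\kappa$, for $i<\theta$, there are a set $R$ and a subset $I\subseteq\theta$ of cardinality $\theta$ such that $\Lambda_{i}\cap\Lambda_{j}=R$ for all distinct $i,j\in I$.

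\begin{prp}\label{splitting}
Let $C$ and $P$ be objects of an additive category with coproducts. Suppose that $C$ is small, and that all powers of $C$ exist and lie in $\Add(P)$. Then the canonical morphism $C^{(X)}\rightarrow C^{X}$ is a split monomorphism for every set $X$.
\end{prp}

\begin{proof}
Let $C$ be $\kappa$-small with $\kappa$ infinite. Choose a cardinal $\nu$ which is at least as large as $\kappa$, $|X|$ and $|\Hom(C,P^{(\kappa)})|$. Let $\theta$ be the successor of $2^{\nu}$, and choose a split monomorphism
$$u:C^{\theta}\rightarrow P^{(\Lambda)}.$$
For $i<\theta$, the morphism $u\iota_{i}$ factors through $P^{(\Lambda_{i})}$ for some $\Lambda_{i}\subseteq\Lambda$ of cardinality at most $\kappa$. Let $R$ and $I$ be given by the $\Delta$-system lemma. There are at most $\nu$ morphisms $C\rightarrow P^{(R)}$. After shrinking $I$ to a subset of the same cardinality, we may therefore assume that the component of $u\iota_{i}$ in $P^{(R)}$ is the same for all $i\in I$.

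Choose elements $i(x),j(x)\in I$ for $x\in X$, all of them distinct, and put
$$d_{x}=\iota_{i(x)}-\iota_{j(x)},\qquad M_{x}=(\Lambda_{i(x)}\cup\Lambda_{j(x)})\setminus R.$$
The sets $M_{x}$ are pairwise disjoint. The components in $P^{(R)}$ cancel, so $ud_{x}$ factors through a morphism $d'_{x}:C\rightarrow P^{(M_{x})}$. Projection to the coordinate $i(x)$ is a left inverse of $d_{x}$. Hence $ud_{x}$ is a split monomorphism, and $d'_{x}$ has a left inverse $r_{x}$.

Define $r:P^{(\Lambda)}\rightarrow C^{(X)}$ to be $\iota_{x}r_{x}$ on $P^{(M_{x})}$, and zero on the remaining copies of $P$. Then $rud_{x}=\iota_{x}$. Define $\delta:C^{X}\rightarrow C^{\theta}$ to have the $x^{\textnormal{th}}$ projection in coordinate $i(x)$, its negative in coordinate $j(x)$, and zero in the remaining coordinates. Then $\delta\iota_{x}=d_{x}$. Thus $ru\delta$ is a left inverse of $C^{(X)}\rightarrow C^{X}$.
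\end{proof}

\begin{set}\label{setup}
From now until the end of section \ref{compact}, the letter $\C$ in a lemma or proposition denotes an additive category with split idempotents, coproducts, products and a small additive generator.
\end{set}

Proposition \ref{splitting} applies to each object $W$ of such a category. So for any set $X$ there is a \textit{summation morphism}
\begin{equation}\label{summation}
\sigma:W^{X}\rightarrow W\quad\textnormal{with }\sigma\iota_{x}=1_{W}\textnormal{ for all }x\in X.
\end{equation}

We now turn sums into limits. A transfinite argument based on summation morphisms is also used in \cite{PS_exact}.

\begin{lem}\label{limit}
Let $W\in\C$ and let $\lambda$ be a limit ordinal. One can assign a morphism $\Lim_{\alpha}\psi_{\alpha}:Y\rightarrow W$ to each family $(\psi_{\alpha}:Y\rightarrow W)_{\alpha<\lambda}$ in such a way that:

(i) $\Lim$ is additive, and $\Lim_{\alpha}(\psi_{\alpha}g)=(\Lim_{\alpha}\psi_{\alpha})g$ for all $g:Y'\rightarrow Y$;

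(ii) if $\psi_{\alpha}=\psi_{\beta}$ for all $\alpha\geqslant\beta$, then $\Lim_{\alpha}\psi_{\alpha}=\psi_{\beta}$.
\end{lem}

\begin{proof}
Fix a summation morphism $\sigma:W^{\lambda}\rightarrow W$. Define $d_{\alpha}:Y\rightarrow W$ recursively by
$$d_{\alpha}=\psi_{\alpha}-\sigma d_{<\alpha},$$
where $d_{<\alpha}:Y\rightarrow W^{\lambda}$ has coordinates $d_{\gamma}$ for $\gamma<\alpha$ and zero otherwise. Put $\Lim_{\alpha}\psi_{\alpha}=\sigma d_{<\lambda}$. Property (i) follows by transfinite induction.

We have $d_{<\beta+1}=d_{<\beta}+\iota_{\beta}d_{\beta}$, so $\sigma d_{<\beta+1}=\psi_{\beta}$ for every $\beta$. Suppose that the family is constant from $\beta$ onwards. By induction on $\alpha>\beta$ we get $d_{<\alpha}=d_{<\beta+1}$ and $d_{\alpha}=\psi_{\alpha}-\psi_{\beta}=0$. Hence $\sigma d_{<\lambda}=\psi_{\beta}$.
\end{proof}

Note that $\Lim$ is not natural in $W$, and we shall never need it to be.

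\section{An abelian coheart is a Grothendieck category}\label{grothendieck}

Let $X=(X_{\alpha},f_{\beta\alpha})$ be a chain in $\C$ indexed by $\lambda$. Its \textit{bar complex} has terms
$$B_{n}(X)=\coprod_{\alpha_{0}<\cdots<\alpha_{n}<\lambda}X_{\alpha_{0}}\qquad(n\geqslant0).$$
The differential is the alternating sum of the morphisms which omit one index. Omitting $\alpha_{0}$ involves $f_{\alpha_{1}\alpha_{0}}$, and omitting any other index involves the identity. If $\C$ is abelian, then the cokernel of $B_{1}(X)\rightarrow B_{0}(X)$ is $\colim X$.

The next proof follows the classical vanishing of derived inverse limits for algebraically compact coefficients; compare \cite{Jensen}.

\begin{prp}\label{bar}
Suppose that $\C$ is abelian. For every chain $X$, the complex
$$\cdots\rightarrow B_{2}(X)\rightarrow B_{1}(X)\rightarrow B_{0}(X)\rightarrow\colim X\rightarrow0$$
is split exact. Consequently, every additive functor $\C\rightarrow\Ab$ which preserves coproducts also preserves direct limits.
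\end{prp}

\begin{proof}
We first show that $\Hom(B_{\bullet}(X),W)$ is exact in positive degrees for every $W\in\C$. Write $\partial$ for its differential. Let $\phi$ be a cocycle of degree $n\geqslant1$, with components $\phi(\alpha_{0},\ldots,\alpha_{n}):X_{\alpha_{0}}\rightarrow W$. For $\gamma<\lambda$ define a cochain $\phi_{\gamma}$ of degree $n-1$ by
$$\phi_{\gamma}(\alpha_{0},\ldots,\alpha_{n-1})=\phi(\alpha_{0},\ldots,\alpha_{n-1},\gamma)$$
when $\gamma>\alpha_{n-1}$, and by zero otherwise. For $\gamma>\alpha_{n}$, the cocycle identity at $(\alpha_{0},\ldots,\alpha_{n},\gamma)$ reads
$$(\partial\phi_{\gamma})(\alpha_{0},\ldots,\alpha_{n})=(-1)^{n}\phi(\alpha_{0},\ldots,\alpha_{n}).$$
Put $\chi=\Lim_{\gamma}\phi_{\gamma}$, taken componentwise. By Lemma \ref{limit}(i), $\Lim$ commutes with $\partial$. By Lemma \ref{limit}(ii), $\partial\chi=(-1)^{n}\phi$.

Now let $Q_{n}$ be the cokernel of $B_{n+1}(X)\rightarrow B_{n}(X)$. For $n\geqslant1$, the projection $B_{n}(X)\rightarrow Q_{n}$ is a cocycle, and hence a coboundary. This says that $Q_{n}\rightarrow B_{n-1}(X)$ is a split monomorphism. Its cokernel is $Q_{n-1}$, which proves split exactness.

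Let $F$ be additive and preserve coproducts. It preserves split exact complexes and takes $B_{\bullet}(X)$ to $B_{\bullet}(FX)$. So it preserves colimits of chains, and therefore all direct limits.
\end{proof}

\begin{prp}\label{ab5}
If $\C$ is abelian, then it is a Grothendieck category.
\end{prp}

\begin{proof}
An additive generator is a generator, so we only need exactness of direct limits.

Let $(A_{i})_{i\in I}$ be a family of objects and put $A=\coprod A_{i}$. The composite
$$\coprod A_{i}\rightarrow A^{(I)}\rightarrow A^{I},$$
in which $A_{i}$ is mapped to the $i^{\textnormal{th}}$ copy of $A$, is a split monomorphism by Proposition \ref{splitting}. It factors through $\prod A_{i}$. Hence $\coprod A_{i}\rightarrow\prod A_{i}$ is a monomorphism. Products preserve monomorphisms, so coproducts do too. Thus coproducts are exact.

A short exact sequence of chains $0\rightarrow X'\rightarrow X\rightarrow X''\rightarrow0$ therefore gives a short exact sequence of bar complexes. By Proposition \ref{bar} we have $H_{1}B_{\bullet}(X'')=0$, so $\colim X'\rightarrow\colim X$ is a monomorphism. Colimits of chains are thus exact, and Iwamura's lemma finishes the proof.
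\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_well}:} Only (a)$\Rightarrow$(b) remains. By Proposition \ref{addgen} the coheart has coproducts and an additive generator, which is small because $\T$ is well generated. By Lemma \ref{hasproducts} the coheart has products. It therefore satisfies Setup \ref{setup}, and Proposition \ref{ab5} applies. $\Box$

\section{The coheart in a compactly generated category}\label{compact}

The first result of this section does not require $\C$ to be abelian. Its proof is modelled on the decomposition of $\Sigma$-pure-injective modules, for which see \cite{Huisgen}.

\begin{prp}\label{decomposition}
Suppose that $\C$ is finitely detected. Then every object of $\C$ is a coproduct of objects with local endomorphism rings.
\end{prp}

\begin{proof}
Let $C\in\C$. For a nonzero idempotent $e\in\End(C)$, let $N_{e}$ be its image. Call a set $I$ of nonzero idempotents \textit{independent} if the morphism
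$$N_{I}=\coprod_{e\in I}N_{e}\rightarrow C$$
is a split monomorphism.

We first check that the union $I$ of a totally ordered family of independent sets is independent. We may assume that the family is a chain $(I_{\alpha})_{\alpha<\lambda}$. Choose left inverses $C\rightarrow N_{I_{\alpha}}$ and compose them with the inclusions into $N_{I}$, obtaining $r_{\alpha}:C\rightarrow N_{I}$. For $e\in I$, the restriction of $r_{\alpha}$ to $N_{e}$ is eventually the inclusion $N_{e}\rightarrow N_{I}$. By Lemma \ref{limit}, $\Lim_{\alpha}r_{\alpha}$ is a left inverse of $N_{I}\rightarrow C$.

Next we show that a nonzero object $C$ has an indecomposable direct summand. Choose a coproduct preserving additive functor $F$ and a nonzero element $x\in F(C)$. Consider the independent sets $I$ for which $x$ is not in the image of $F(N_{I})$. They are closed under totally ordered unions, since $F$ preserves coproducts. Let $I$ be a maximal one, and write $C=N_{I}\oplus E$. The component of $x$ in $F(E)$ is nonzero. Suppose that $E=E_{1}\oplus E_{2}$ with both summands nonzero. By maximality $x$ lies in both $F(N_{I}\oplus E_{1})$ and $F(N_{I}\oplus E_{2})$. So its component in $F(E)$ vanishes, which is a contradiction. Hence $E$ is indecomposable.

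Now let $C$ be arbitrary. By Zorn's lemma there is a maximal independent set $I$ such that all $N_{e}$ with $e\in I$ are indecomposable. A complement of $N_{I}$ has no indecomposable direct summand, so it is zero.

Finally, let $E$ be indecomposable and put $H=\End(E)$. Composition with a summation morphism \eqref{summation} gives a map of right $H$-modules
$$H^{X}=\Hom(E,E^{X})\rightarrow H$$
which extends the sum map $H^{(X)}\rightarrow H$. A module with this extension property for all sets $X$ is pure-injective, and an indecomposable pure-injective module has a local endomorphism ring; see \cite[Theorem 7.1 and Corollary 7.5]{JensenLenzing}. The module $H_{H}$ is indecomposable, so $H$ is local.
\end{proof}

\begin{lem}\label{fp}
Suppose that $\C$ is abelian and finitely detected. Then every indecomposable object $E$ of $\C$ is finitely presented.
\end{lem}

\begin{proof}
By Proposition \ref{ab5}, $\C$ is a Grothendieck category. Suppose that $E$ is not finitely generated. Choose a directed family of proper subobjects with union $E$, of least possible cardinality. By Iwamura's lemma and minimality, $E$ is the union of a chain of proper subobjects $E_{\alpha}$. By Proposition \ref{bar}, the morphism $\pi:\coprod E_{\alpha}\rightarrow E$ has a section $s$.

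Choose a coproduct preserving additive functor $F$ and a nonzero element $x\in F(E)$. The element $F(s)x$ has only finitely many nonzero components. Let $p$ be the idempotent of $\coprod E_{\alpha}$ which projects onto the corresponding summands, and put $g=\pi ps$. Then $F(g)x=x$, so $1-g$ is not invertible. Since $\End(E)$ is local by Proposition \ref{decomposition}, $g$ is invertible. But $g$ factors through a single proper subobject $E_{\beta}$, which is a contradiction.

So $E$ is finitely generated, and $\Hom(E,-)$ preserves coproducts. By Proposition \ref{bar} it preserves direct limits.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm_abelian}:} By Lemma \ref{hasproducts}, the category $\C$ satisfies Setup \ref{setup}. So it is a Grothendieck category by Proposition \ref{ab5}.

Suppose that $\C$ is finitely detected. By Proposition \ref{decomposition} and Lemma \ref{fp}, every object is a coproduct of finitely presented objects. In particular this holds for the generator, so $\C$ is locally finitely presented. Let $N$ be a subobject of a finitely presented object $E$. The quotient $E/N$ is finitely generated and is a coproduct of finitely presented objects. The coproduct must be finite, so $E/N$ is finitely presented and $N$ is finitely generated. Hence $E$ is noetherian. $\Box$

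\medskip

\noindent\textbf{Proof of Theorem \ref{thm_compact}:} Again only (a)$\Rightarrow$(b) remains. The coheart has a small additive generator by Proposition \ref{addgen}. It is finitely detected, by the functors $\Hom_{\T}(S,-)$ with $S$ compact. Now apply Theorem \ref{thm_abelian}. $\Box$

\section{Consequences of the classification}\label{consequences}

\subsection{Cohearts and adjacent hearts}

The question of \cite{Pauksztello} can also be read in a stronger sense. Call an abelian coheart \textit{exactly embedded} if each of its short exact sequences extends to a distinguished triangle in $\T$.

\begin{corr}\label{embedded}
Let $\C$ be the coheart of a smashing co-$t$-structure on $\T$.

(i) If $\T$ is well generated, then $\C$ is abelian and exactly embedded if and only if it is a split Grothendieck category.

(ii) If $\T$ is compactly generated, then this happens if and only if $\C$ is equivalent to $\prod_{i}\Mod(D_{i})$ for a family of division rings $D_{i}$.
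\end{corr}

\begin{proof}
We have $\Hom(\C,\Sigma\C)=0$, so an abelian coheart is exactly embedded if and only if it is split. Now (i) follows from Theorem \ref{thm_well}. In case (ii), Proposition \ref{decomposition} writes every object as a coproduct of indecomposable objects. These are simple if $\C$ is split. A Grothendieck category in which every object is a coproduct of simple objects has the stated form; see \cite[\S2]{PS_top}. The converse is clear.
\end{proof}

Bondarko proves the following in \cite{Bondarko_adjacent}. If $\T$ satisfies Brown representability and $(\A,\B)$ is smashing, then $\B$ is the aisle of a $t$-structure. Its heart is equivalent to the category of additive functors $(\A\cap\B)^{\mathrm{op}}\rightarrow\Ab$ which take coproducts to products. In general this heart does not have exact direct limits. When the coheart is abelian, we recover a conclusion like that of \cite{Miyachi}.

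\begin{corr}
Let $(\A,\B)$ be a smashing co-$t$-structure on a compactly generated category, and suppose that its coheart $\C$ is abelian. Then the heart of the $t$-structure with aisle $\B$ is equivalent to the module category $\Mod(\C_{0})$, where $\C_{0}$ is the essentially small category of noetherian objects of $\C$.
\end{corr}

\begin{proof}
By Theorem \ref{thm_compact}, each object of $\C$ is a coproduct of objects of $\C_{0}$, and $\Hom(N,-)$ preserves coproducts for $N\in\C_{0}$. So restriction to $\C_{0}$ identifies Bondarko's functor category with $\Mod(\C_{0})$.
\end{proof}

\subsection{Additive closures and tilting complexes}

Theorem \ref{thm_abelian} does not refer to a co-$t$-structure, so it applies to other additive closures.

\begin{corr}\label{addP}
Let $P$ be a module over a ring, or an object of a compactly generated triangulated category. If $\Add(P)$ is abelian, then it is a pure semisimple locally noetherian Grothendieck category.
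\end{corr}

\begin{proof}
The object $P$ is small. The category $\Add(P)$ is finitely detected by the forgetful functor in the first case, and by the compact objects in the second.
\end{proof}

Call an object $P$ of the derived category $\D(R)$ of a ring $R$ a \textit{large tilting complex} if $\Hom(P,\Sigma^{i}P^{(I)})=0$ for all $i\neq0$ and all sets $I$, and the thick closure of $\Add(P)$ is $\K^{b}(\Proj R)$. Infinitely generated tilting modules of finite projective dimension are examples.

\begin{corr}
Let $P$ be a large tilting complex such that $\Add(P)$ is abelian. Then $\Add(P)=\Add(E)$ for a compact tilting complex $E$.
\end{corr}

\begin{proof}
By Corollary \ref{addP}, every object of $\Add(P)$ is a coproduct of noetherian objects of $\Add(P)$. Let $N$ be one of these. Consider the objects $X$ for which
$$\Hom(N,\Sigma^{i}X)^{(I)}\rightarrow\Hom(N,\Sigma^{i}X^{(I)})$$
is bijective for all $i$ and $I$. They form a thick subcategory. It contains $\Add(P)$, and so it contains all projective modules. By passing to direct summands, we see that $\Hom(N,\Sigma^{i}-)$ preserves coproducts of arbitrary families of projective modules. By induction it preserves coproducts of uniformly bounded complexes of projectives.

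Now $N$ is isomorphic to a bounded complex of projectives. For a complex of projectives $X$, the group $\Hom(N,X)$ therefore depends only on the terms of $X$ in a fixed finite range of degrees. It follows that $N$ is compact.

These compact objects generate $\D(R)$. So $R$ lies in the thick closure of a finite direct sum $E$ of them, and $E$ is a compact tilting complex. For any other $N$, the sum $E\oplus N$ is again a compact tilting complex. Of two silting subcategories, neither can properly contain the other, \cite[Theorem 2.18]{AiharaIyama}. Hence $N\in\Add(E)$.
\end{proof}

\subsection{Locally presentable abelian categories}

We end with two criteria for exactness of direct limits. The second is an analogue of the Faith--Walker theorem on direct sum decompositions of injective modules.

\begin{corr}
A locally presentable abelian category $\mathcal{G}$ is a Grothendieck category in each of the following cases.

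(i) $\mathcal{G}$ has an additive generator; this holds, for instance, if $\mathcal{G}$ is split.

(ii) $\mathcal{G}$ has an injective cogenerator, and all its injective objects lie in $\Add(P)$ for a single object $P$.
\end{corr}

\begin{proof}
Case (i) is contained in Theorem \ref{thm_abelian}. In case (ii), let $J$ be an injective cogenerator. By Proposition \ref{splitting}, the sum morphism $J^{(X)}\rightarrow J$ extends to $J^{X}$ for every set $X$. For a complete abelian category with injective cogenerator $J$, this property is equivalent to exactness of direct limits, by the main theorem of \cite{PS_exact}.
\end{proof}

The smashing hypothesis enters our arguments through Proposition \ref{addgen} and through the agreement of coproducts in the coheart with coproducts in $\T$. The following case of the question in \cite{Pauksztello} is left open.

\begin{question}
Which abelian categories are cohearts of co-$t$-structures, not necessarily smashing, on compactly generated triangulated categories?
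\end{question}

\end{document}
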